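\documentclass[11pt]{article}
\usepackage{fullpage,times,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\RB}{\mathit{REV}_B}
\newcommand{\RD}{\mathit{REV}_D}
\newcommand{\RS}{\mathit{SREV}}
\DeclareMathOperator{\inter}{int}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator*{\argmax}{arg\,max}
\allowdisplaybreaks

\title{Dominant Strategies Cost Revenue\\ Unless Selling Separately Is Optimal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A seller offers several items to two or more independent bidders with additive values. With a single item, requiring dominant-strategy incentive compatibility (DIC) in place of Bayesian incentive compatibility (BIC) costs no revenue. With several items, a loss is known for particular distributions and for families with finite support. We determine when the loss occurs for continuous distributions.

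If the bidders' types have continuous positive densities on a common box, the optimal BIC revenue is \emph{always} strictly larger than the optimal DIC revenue, whatever the correlation among items. We then consider a wider class of densities that includes all log-concave ones. When the supports overlap, the gap is strict as soon as one bidder has two items with independent or negatively correlated values. On a common convex support where each item's value can approach zero, the two revenues are equal \emph{if and only if selling the items separately is optimal among all BIC auctions}. The strict gap on boxes extends to unit-demand and other constrained bidders, provided that values start at zero and some bidder's opponents can together use all the items.

The proof computes neither optimal auction. It shows that, if the revenues are equal, each opponent can be replaced by an arbitrary fixed bid. This forces every bidder's virtual values to split across items.
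\end{abstract}

\section{Introduction}

A monopolist sells $m\ge2$ items to $n\ge2$ bidders. The bidders' types are independent of one another, but one bidder's values for different items may be correlated. For a single item, Myerson's auction \cite{Myerson} is optimal among Bayesian incentive compatible (BIC) auctions and is also dominant-strategy incentive compatible (DIC). Tang and Wang \cite{TW} showed that the two optimal revenues can differ for two negatively correlated items, and Yao \cite{Yao17} showed the same for independent two-point values. These results leave open whether the loss is exceptional or typical in the standard model, where types have a density.

We prove that it is typical. For additive bidders with continuous positive densities on a common box, the optimal BIC revenue strictly exceeds the optimal DIC revenue, without exception. This holds for all $n,m\ge2$, for asymmetric bidders, and for any correlation among items. It includes the case of i.i.d.\ uniform values. The gap is also strict whenever the supports overlap and one bidder has two items with independent or negatively correlated values (Theorem~\ref{thm:gap}). For this second statement the densities need only satisfy a mild condition, met by every log-concave density, and the supports may be unbounded. In all these settings no DIC auction is revenue-optimal, however it uses bundles, entry fees or lotteries.

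We also identify the exceptions. Suppose the bidders share a convex support in which each item's value can approach zero. Then the two revenues are equal exactly when running Myerson's auction on each item is already optimal among all BIC auctions (Theorem~\ref{thm:char}). So whenever the seller can gain anything by linking the items, part of that gain is unavailable in dominant strategies. Equality can be tested one bidder at a time; for i.i.d.\ bidders it does not depend on their number. It does occur, for example for the uniform distribution on a suitable triangle. Finally, the gap on boxes is not special to additive bidders. Theorem~\ref{thm:demand} extends it to demand constraints, including unit-demand bidders who outnumber the items.

Previous separations were obtained by solving for the optimal auction. That route is closed here, since neither optimum is known in closed form even for two bidders and two items uniform on $[0,1]$. What survives of Myerson's approach is duality. Each bidder has a vector of \emph{virtual values} $c_i(x_i)$, and an optimal BIC auction maximizes virtual surplus. Unlike Myerson's virtual values, these come with no formula and no known smoothness. They might tie with positive probability, or lie on a curve, as they would if a grand-bundle auction were optimal.

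The first step rules out such degeneracy. Adding one lottery to a bidder's menu shows that her virtual values cannot stay away, in a suitable sense, from any interior point of her type space (Lemma~\ref{lem:key}). The second step applies this to the opponents. If the two revenues are equal, we can replace the opponents, one at a time, by fixed bids of our choice while preserving both incentives and optimality (Lemma~\ref{lem:replace}). The remaining bidder then faces a vector of virtual reserve prices that we can move freely. Incentive compatibility against all these vectors forces each of her menus to be an item pricing (Lemma~\ref{lem:prices}). This identifies her virtual values, and a small bundle discount gives a contradiction in the cases listed above.

The results decide whether there is a gap; they do not estimate its size. They also do not cover distributions with atoms or with lower-dimensional support.

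\subsection{Related work}

For one-dimensional independent types with linear utility, Manelli and Vincent \cite{MV10} and Gershkov et al.\ \cite{GGKMS} prove that every BIC mechanism has a DIC counterpart with the same interim utilities. Examples in \cite{GGKMS,MV19} show that this equivalence fails in more general models. In the auction of Tang and Wang \cite{TW} the types lie on a segment, and the gap arises from combining DIC with \emph{ex post} individual rationality. On boxes, our gap remains under interim individual rationality.

The closest results concern finite supports. Yao \cite{Yao17} computes both revenues for two items with i.i.d.\ two-point values, and finds that they agree exactly when selling separately is optimal. He also obtains a gap for continuous distributions close to two-point ones. Zuo \cite{Zuo} characterizes equality on finite type spaces by the existence of a dual solution in which no bidder's virtual values depend on the other bids. He derives the equivalence with separate selling when all valuations are i.i.d. The form of Theorem~\ref{thm:char}, and complementary slackness as a starting point, thus come from these two papers. Our theorem allows continuous types, correlated items and asymmetric bidders. Even its i.i.d.\ case does not follow by discretization, because a strict gap can vanish in the limit. Further recent results for finite supports appear in \cite{LLW,Mikami}.

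For independent items the ratio of the two revenues is bounded by a constant \cite{Yao15,CDW}. Okada and Mikami \cite{OM} find the optimal DIC auction for two bidders and two items uniform on $[c,c+1]$ with $c$ large. For small uniform instances, the BIC optimum has been approximated numerically \cite{KSTZ} and the DIC optimum has been bounded by computed certificates \cite{JPW}.

Several of our tools are borrowed. The duality is a variant of those of Cai, Devanur and Weinberg \cite{CDW} and Kolesnikov et al.\ \cite{KSTZ}. We prove the version we need, for asymmetric bidders and unbounded supports. Taking the maximum with an affine function is a standard variation in problems with a convexity constraint \cite{CL}. The bundle discount is due to McAfee, McMillan and Whinston \cite{MMW}, and Jehiel, Meyer-ter-Vehn and Moldovanu \cite{JMM} showed that bundling improves on separate auctions. Certifying separate sales by marginal virtual values follows Carroll \cite{Carroll}.

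\section{Setting}

There are $m\ge2$ items and $n\ge2$ bidders. The type $x_i=(x_{i1},\dots,x_{im})$ of bidder $i$ lies in a closed convex set $K_i\subseteq\R^m_+$ with nonempty interior. Types are independent and have finite means. The density $f_i$ of $x_i$ is positive on $\inter K_i$. Vector inequalities are coordinatewise, and $\one_S$ is the indicator vector of a bundle $S$.

Bidder $i$ can receive any bundle $S$ in a family $\F_i$, and values it at $\one_S\cdot x_i$. The family is closed under subsets and contains all singletons. The bidder is \emph{additive} if $\F_i$ contains every bundle, and \emph{unit-demand} if it contains no bundle of size two. Let $P_i$ be the convex hull of $\{\one_S:S\in\F_i\}$. Let $X$ be the convex hull of the vectors $(\one_{S_1},\dots,\one_{S_n})$ with disjoint $S_i\in\F_i$.

An auction consists of a measurable allocation rule $q:\prod_iK_i\to X$ and integrable payments $pay_i$. A bidder's utility is $x_i\cdot q_i-pay_i$. The auction is DIC if truthful reporting is optimal against all reports of the others, and BIC if it is optimal in expectation over their true types. It is \emph{ex post} individually rational (IR) if truthful utility is nonnegative at every profile, and interim IR if this holds in expectation over the others' types.

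Let $\RB$ be the supremum of expected revenue over BIC and interim IR auctions, and $\RD$ the supremum over DIC and \emph{ex post} IR auctions. For additive bidders, let $\RS$ be the revenue from running Myerson's auction on each item. Then $\RS\le\RD\le\RB$.

If each $K_i$ has a least element $\ell_i$, as a box does, the notion of IR does not affect $\RD$. Indeed, take a DIC and interim IR auction with utilities $u_i$, and charge bidder $i$ the extra amount $u_i(\ell_i,x_{-i})$. The result is DIC and \emph{ex post} IR, and it earns at least as much.

\subsection{The distributions}

All densities in this paper are assumed to be tame in the following sense.

\begin{definition}\label{def:tame}
A density $f$ on $K$ is \emph{tame} if at least one of these conditions holds.
\begin{enumerate}
\item[(1)] $K$ is compact, and $f$ is continuous and positive on $K$.
\item[(2)] $f$ is positive and locally Lipschitz on $\inter K$, and for each $a\in\inter K$ the function
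\[
\kappa_a(x)=\Big(m+1+\frac{(x-a)\cdot\nabla f(x)}{f(x)}\Big)^+
\]
is essentially bounded and vanishes almost everywhere outside a bounded set.
\end{enumerate}
\end{definition}

Every log-concave density satisfies (2). Such a density is bounded, tends to zero at infinity, and obeys $(x-a)\cdot\nabla\log f(x)\le\log f(x)-\log f(a)$. Products of lognormal densities satisfy (2) as well. We use tameness only through the next lemma, which is proved in the appendix.

\begin{lemma}\label{lem:tame}
Let $x$ have a tame density on $K$.
\begin{enumerate}
\item[(i)] Each coordinate $x_j$ has a density $f^j$ that is continuous and positive on the interior of its range.
\item[(ii)] For every $a\in\inter K$ and $\varepsilon>0$ there are $\eta>0$ and a nonempty bounded set $B\subseteq K$ such that
\[
\E[\delta(x)-(x-a)\cdot\nabla\delta(x)]\le\varepsilon\Pr[\delta(x)>0]
\]
for every $\delta:K\to[0,\infty)$ that is $1$-Lipschitz in the $\ell_1$ norm and at most $\eta$ on $B$.
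\end{enumerate}
\end{lemma}

\subsection{Virtual values}

Let $\U_i$ be the set of continuous convex functions $u:K_i\to[0,\infty)$ with $\nabla u\in P_i$ almost everywhere. Under a BIC and interim IR auction, the interim utility of bidder $i$ belongs to $\U_i$. Its gradient is her interim allocation, and her interim payment is $x_i\cdot\nabla u-u$, almost everywhere \cite{Rochet}. Under a DIC and \emph{ex post} IR auction, the same is true of $u_i(\cdot,x_{-i})$ for each fixed $x_{-i}$.

We will use the following \emph{compactness} property. A sequence in $\U_i$ with bounded means is equi-Lipschitz and is dominated by a constant plus $\|x\|_1$. Hence a subsequence converges locally uniformly to a member of $\U_i$. Along it the gradients converge almost everywhere \cite[Theorem 24.5]{Rock}.

A \emph{virtual value function} for bidder $i$ is an integrable map $c_i:K_i\to\R^m_+$. Given $c=(c_1,\dots,c_n)$, define
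\[
L_i(u)=\E\big[(x_i-c_i(x_i))\cdot\nabla u(x_i)-u(x_i)\big],\qquad \Pi_i=\max_{u\in\U_i}L_i(u).
\]
The linear functional $L_i$ is revenue minus virtual surplus. Since $L_i(0)=0$ and $L_i(u)\le\E\|x_i\|_1-\E u$, we have $\Pi_i\ge0$, and compactness shows that the maximum is attained. We call a function that attains it a \emph{maximizer}. For bids $b=(b_1,\dots,b_n)$ let $W(b)=\max_{q\in X}\sum_ib_i\cdot q_i$. A BIC and interim IR auction with interim utilities $u_i$ has revenue
\begin{equation}\label{eq:weak}
\E\sum_ic_i\cdot q_i+\sum_iL_i(u_i)\ \le\ D(c):=\E\,W\big(c_1(x_1),\dots,c_n(x_n)\big)+\sum_i\Pi_i .
\end{equation}

\begin{theorem}\label{thm:dual}
There are virtual value functions with $D(c)=\RB$.
\end{theorem}

The proof is in the appendix. Until the end of Section~\ref{sec:gap}, we fix such a $c$.

\section{Warm-up: one bidder with given virtual values}

This section concerns a single bidder, so we drop the index $i$. Subscripts now refer to items.

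\subsection{Adding a lottery to the menu}

\begin{lemma}\label{lem:key}
Let $u$ be a maximizer, $a\in\inter K$ and $s\in P$. For every $\varepsilon>0$,
\[
\Pr\big[(c(x)-a)\cdot(\nabla u(x)-s)\le\varepsilon\big]>0 .
\]
\end{lemma}

\begin{proof}
Take $\eta$ and $B$ from Lemma~\ref{lem:tame}(ii), and put
\[
k=\eta+\inf_{x\in B}\big(u(x)-s\cdot x\big),\qquad \delta(x)=\big(s\cdot x+k-u(x)\big)^+ .
\]
Then $\delta$ is $1$-Lipschitz in the $\ell_1$ norm, at most $\eta$ on $B$, and not identically zero. So $A=\{\delta>0\}$ has positive probability.

The function $u+\delta=\max\{u,\ s\cdot x+k\}$ lies in $\U$; it results from adding the lottery $s$ to the menu. Since $u$ is a maximizer, $L(\delta)\le0$. Almost everywhere, $\nabla\delta$ equals $s-\nabla u$ on $A$ and zero off $A$. Therefore
\[
\E\big[(c-a)\cdot(\nabla u-s)\,;A\big]=L(\delta)+\E\big[\delta-(x-a)\cdot\nabla\delta\big]\le\varepsilon\Pr[A].
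\]
The integrand on the left cannot exceed $\varepsilon$ almost everywhere on $A$.
\end{proof}

\subsection{From virtual reserves to item prices}

Let $\Omega$ be a nonempty open subset of $\inter K$. We say that the bidder \emph{admits the reserves} $\Omega$ if for each $a\in\Omega$ there is a maximizer $u_a$ with
\begin{equation}\label{eq:reserve}
\nabla u_a(x)\in\argmax_{q\in P}\ (c(x)-a)\cdot q\qquad\text{for almost every }x .
\end{equation}
For an additive bidder, this says that she receives item $j$ when $c_j(x)>a_j$ and does not when $c_j(x)<a_j$.

Call $a$ \emph{generic} if $\Pr[(c(x)-a)\cdot(\one_S-\one_T)=0]=0$ for all distinct $S,T\in\F$. A random variable has countably many atoms, so the nongeneric vectors form a countable union of hyperplanes. For generic $a$, the maximum in \eqref{eq:reserve} is almost surely attained at a single vertex $\one_S$.

\begin{lemma}\label{lem:prices}
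Suppose the bidder admits the reserves $\Omega$.
\begin{enumerate}
\item[(i)] $\Pr[c(x)\in O]>0$ for every nonempty open $O\subseteq\Omega$. Moreover, $\Pr[\nabla u_a=\one_S]>0$ for all $a\in\Omega$ and $S\in\F$.
\item[(ii)] For each generic $a\in\Omega$ there is a price vector $p=p(a)\in K$ such that
\[
u_a(x)=\max_{S\in\F}\ \sum_{j\in S}(x_j-p_j).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The polytope $P$ contains a ball, with center $s$ and radius $\rho>0$ say. By \eqref{eq:reserve},
\[
(c-a)\cdot(\nabla u_a-s)\ge\rho\,\|c-a\|_2\qquad\text{almost everywhere.}
\]
Lemma~\ref{lem:key} shows that $c(x)$ falls in each neighborhood of each $a\in\Omega$ with positive probability. In particular, with positive probability $c(x)-a$ is positive on $S$ and negative off $S$. In that event \eqref{eq:reserve} gives $\nabla u_a=\one_S$.

(ii) Let $d_S$ be the vector equal to $1$ on $S$ and $-1$ off $S$. Consider the countable family of functions
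\[
u^{S,r}=u_{a-d_S/r},
\]
where $S\in\F$ and $r$ runs over the integers large enough that all the vectors $a-d_S/r$ lie in $\Omega$. By (i), we can choose types $x^1,x^2,\dots$ with $c(x^\nu)\to a$, at each of which every function in the family is differentiable and satisfies \eqref{eq:reserve}. For fixed $S$ and $r$, the vector $c(x^\nu)-(a-d_S/r)$ tends to $d_S/r$. Hence
\begin{equation}\label{eq:eventually}
\nabla u^{S,r}(x^\nu)=\one_S\qquad\text{for all large }\nu .
\end{equation}

The sequence $x^\nu$ is bounded. To see this, fix $r$. By \eqref{eq:eventually}, $x^\nu$ minimizes $u^{\emptyset,r}$ for large $\nu$. By (i), each unit vector is a gradient of $u^{\emptyset,r}$ somewhere, so $u^{\emptyset,r}(x)\ge\max_jx_j-C$ for a constant $C$. As $K\subseteq\R^m_+$, boundedness follows.

Pass to a subsequence with $x^\nu\to p\in K$. Convexity and \eqref{eq:eventually} give
\[
u^{S,r}(x)-u^{S,r}(p)\ge\one_S\cdot(x-p)\qquad\text{for all }x\in K .
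\]
Now let $r\to\infty$. Since $a$ is generic, $\nabla u^{S,r}\to\nabla u_a$ almost everywhere. The functions are equi-Lipschitz on the convex set $K$, so the left side tends to $u_a(x)-u_a(p)$. Thus
\[
u_a(x)-u_a(p)\ge\max_{S\in\F}\one_S\cdot(x-p).
\]
At almost every $x$ the gradient of $u_a$ is some $\one_S$, and convexity gives $u_a(x)-u_a(p)\le\one_S\cdot(x-p)$. So equality holds almost everywhere, and then everywhere by continuity. Finally $u_a(p)=0$, since otherwise subtracting this constant would increase $L$ within $\U$.
\end{proof}

\section{The $n$-bidder case}

We now show that $\RD=\RB$ supplies the hypothesis of Lemma~\ref{lem:prices}.

\subsection{Replacing an opponent by a fixed bid}

Let $\N_i$ be the set of gradients of bidder $i$'s maximizers. It is a convex compact subset of $L^2(f_i;\R^m)$, and distances to it are measured in that space.

Fix a nonempty set $I$ of bidders, and a fixed bid $a_l\in K_l$ for each $l\notin I$. A \emph{rule for $I$} is a measurable map $q:\prod_{i\in I}K_i\to X$. It allocates to all $n$ bidders but depends only on the types in $I$. Put $b_i=c_i(x_i)$ for $i\in I$ and $b_l=a_l$ for $l\notin I$. The \emph{slack} of the rule is
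\begin{equation}\label{eq:slack}
\E\Big[W(b)-\sum_{l=1}^nb_l\cdot q_l\Big]+\sum_{i\in I}\E\,\dist\big(q_i(\cdot,x_{I\setminus\{i\}}),\,\N_i\big).
\end{equation}
Both terms are nonnegative. Zero slack means that $q$ maximizes surplus at the bids $b$, and that each bidder in $I$ is allocated according to a maximizer against almost all types of the others.

\begin{lemma}\label{lem:replace}
If $\RD=\RB$, then for every nonempty $I$ and every choice of fixed bids there is a rule for $I$ with zero slack.
\end{lemma}

\begin{proof}
The rules for $I$ form a bounded, closed, convex subset of an $L^2$ space. On this set the slack is convex, and it is continuous by dominated convergence. Hence it attains its minimum, and it suffices to find rules with arbitrarily small slack. We use downward induction on $|I|$.

\emph{All bidders.} A DIC and \emph{ex post} IR auction with utilities $u_i$ and revenue $\mathit{REV}$ satisfies
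\[
D(c)-\mathit{REV}=\E\Big[W(c)-\sum_ic_i\cdot q_i\Big]+\sum_i\E\big[\Pi_i-L_i(u_i(\cdot,x_{-i}))\big].
\]
Every integrand on the right is nonnegative. Since $D(c)=\RB=\RD$, there is a sequence of auctions along which all these terms tend to zero. By compactness, $\dist(\nabla u,\N_i)\to0$ whenever $u\in\U_i$ and $L_i(u)\to\Pi_i$. So the distances in \eqref{eq:slack} tend to zero in probability. They are at most $\sqrt m$, so the slack tends to zero.

\emph{Removing a bidder.} Let $q$ be a rule for $I$ with zero slack, where $|I|\ge2$. Take $i\in I$, let $J=I\setminus\{i\}$, and suppose first that the new fixed bid $a_i$ lies in $\inter K_i$. Write $b'=b'(x_J)$ for the bids after $c_i(x_i)$ is replaced by $a_i$. Let $q^*(x_J)$ be the first vertex of $X$, in some fixed order, that attains $W(b')$. Define
\[
s=\E\,q_i^*(x_J)\in P_i,\qquad Q(w)=\E_{x_J}\,q_i(w,x_J).
\]
The function $Q$ is an average of members of the closed convex set $\N_i$. It is therefore the gradient of a maximizer.

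Freezing bidder $i$'s type at $w$ gives a rule $q^w=q(w,\cdot)$ for $J$. By Fubini's theorem, almost every $w$ has two properties. First, the second term of \eqref{eq:slack} vanishes for $q^w$. Second, for almost every $x_J$, the allocation $q^w$ is at least as good as $q^*$ when bidder $i$ bids $c_i(w)$. The second property rearranges to
\[
W(b')-\sum_lb'_l\cdot q^w_l\ \le\ (c_i(w)-a_i)\cdot(q_i^w-q_i^*).
\]
Taking expectations over $x_J$, we see that the slack of $q^w$ is at most
\[
(c_i(w)-a_i)\cdot(Q(w)-s).
\]
For any $\varepsilon>0$, Lemma~\ref{lem:key} shows that this is at most $\varepsilon$ on a set of $w$ of positive probability. So there are rules for $J$ with arbitrarily small slack.

Changing $a_i$ to $a_i'$ changes the slack of any rule by at most $2\|a_i-a_i'\|_1$. The conclusion therefore extends to all $a_i\in K_i$.
\end{proof}

\subsection{Fixed bids as reserves}

\begin{lemma}\label{lem:admit}
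Suppose $\RD=\RB$.
\begin{enumerate}
\item[(i)] If all bidders are additive and $\Omega=\bigcap_i\inter K_i$ is nonempty, then every bidder admits the reserves $\Omega$.
\item[(ii)] If all supports equal $K=\prod_j[0,h_j]$ and the items can be partitioned into bundles $T_l\in\F_l$, $l\ne k$, then bidder $k$ admits the reserves $\inter K$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix a bidder $k$ and a reserve vector $a$. In (i), let every opponent bid $a$. In (ii), let opponent $l$ bid $a_j$ for each $j\in T_l$ and zero for the other items. In both cases, if bidder $k$ receives $q_k\in P_k$, the largest surplus obtainable from the opponents is $\sum_ja_j(1-q_{kj})$. So a surplus-maximizing allocation gives her a vector that maximizes $(c_k(x_k)-a)\cdot q_k$ over $P_k$. Apply Lemma~\ref{lem:replace} with $I=\{k\}$.
\end{proof}

\section{When the two revenues are equal}

In this section all bidders are additive. Let $\varphi_{ij}$ be the positive part of Myerson's ironed virtual value for the marginal distribution of $x_{ij}$. We use three standard facts \cite{Myerson,MS}. The function $\varphi_{ij}$ is nondecreasing. Separate selling earns $\RS=\sum_j\E\max_i\varphi_{ij}(x_{ij})$. And the monopoly profit at a production cost $\alpha\ge0$ is
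\begin{equation}\label{eq:myerson}
\max_\tau\,(\tau-\alpha)\Pr[x_{ij}>\tau]=\E\big(\varphi_{ij}(x_{ij})-\alpha\big)^+ .
\end{equation}

\begin{theorem}\label{thm:char}
Let $n\ge2$ additive bidders have tame densities on a common convex support $K$, with $\inf_{x\in K}x_j=0$ for each item $j$. The following are equivalent.
\begin{enumerate}
\item[(1)] $\RD=\RB$.
\item[(2)] $\RS=\RB$.
\item[(3)] For every bidder $i$ and every $u\in\U_i$,
\[
\E\big[x_i\cdot\nabla u(x_i)-u(x_i)\big]\le\E\sum_j\varphi_{ij}(x_{ij})\,\partial_ju(x_i).
\]
\end{enumerate}
\end{theorem}

Condition (3) says that no menu offered to a single bidder earns more than its marginal virtual surplus. It involves one distribution at a time. So one bidder who violates it creates a gap, whatever tame densities on $K$ her opponents have.

We first record what Lemma~\ref{lem:prices} gives for an additive bidder, again dropping her index. For an item $j$ and a price $\tau$, let
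\[
R_j(\tau)=L\big((x_j-\tau)^+\big)=\E[\tau-c_j(x)\,;\,x_j>\tau].
\]

\begin{lemma}\label{lem:additive}
Suppose an additive bidder admits the reserves $\Omega$. Let $a\in\Omega$ be generic and $p=p(a)$. Then $\{c_j>a_j\}=\{x_j>p_j\}$ up to a null set, $p_j$ is interior to the range of $x_j$, and $p_j$ maximizes $R_j$. If $\Omega=\inter K$, then also $\Pi=0$ and
\begin{equation}\label{eq:profit}
\E(c_j-a_j)^+=(p_j-a_j)\Pr[x_j>p_j]=\max_\tau\,(\tau-a_j)\Pr[x_j>\tau].
\end{equation}
\end{lemma}

\begin{proof}
Here $u_a=\sum_j(x_j-p_j)^+$. Comparing its gradient with \eqref{eq:reserve} identifies the two events. Their probability lies strictly between $0$ and $1$ by Lemma~\ref{lem:prices}(i). We have $\Pi=\sum_jR_j(p_j)$, and we may change one price or withdraw one item without leaving $\U$. Hence $R_j(p_j)=\max R_j\ge0$.

Now let $\Omega=\inter K$. Since $c_j>a_j$ on $\{x_j>p_j\}$,
\[
\max R_j=R_j(p_j)\le\E(x_j-a_j)^+ .
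\]
This holds for every generic $a\in\inter K$. Letting $a_j$ approach the supremum of $x_j$, finite or not, gives $\max R_j=0$. So $\Pi=0$. Moreover, for every $\tau$,
\[
\E(c_j-a_j)^+\ge\E[c_j-a_j\,;\,x_j>\tau]=(\tau-a_j)\Pr[x_j>\tau]-R_j(\tau)\ge(\tau-a_j)\Pr[x_j>\tau],
\]
with equality throughout at $\tau=p_j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:char}]
If (3) holds, apply \eqref{eq:weak} with the virtual values $\varphi_{ij}(x_{ij})$. Each $\Pi_i$ is then zero, so $\RB\le\RS$ and (2) holds. Clearly (2) implies (1).

Assume (1) and fix a bidder. By Lemma~\ref{lem:admit} she admits the reserves $\inter K$, so $\Pi=0$ by Lemma~\ref{lem:additive}. To obtain (3), it remains to show that $c_j(x)=\varphi_j(x_j)$ almost everywhere.

Let $h_j\le\infty$ be the supremum of $x_j$. The $j$-th coordinates $\alpha$ of generic vectors in $\inter K$ are dense in $(0,h_j)$. For each such $\alpha$, equations \eqref{eq:myerson} and \eqref{eq:profit} give
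\[
\E(c_j-\alpha)^+=\E(\varphi_j-\alpha)^+ .
\]
By continuity this holds for all finite $\alpha\in[0,h_j]$. If $h_j$ is finite, both sides vanish at $h_j$, and hence beyond it. So $c_j$ and $\varphi_j$ have the same distribution, carried by $[0,h_j]$.

For $\alpha$ in the dense set, each of the events $\{c_j>\alpha\}$ and $\{\varphi_j>\alpha\}$ has the form $\{x_j>\tau\}$ up to a null set. They have the same probability, so they coincide up to a null set. Taking a countable dense set of such $\alpha$ gives $c_j=\varphi_j$ almost everywhere.
\end{proof}

\section{When the two revenues differ}\label{sec:gap}

\subsection{Additive bidders}

We call two values \emph{negatively correlated} if each is stochastically nonincreasing in the other. That is, $\Pr[x_2>\sigma\mid x_1=\tau]$ is nonincreasing in $\tau$ for every $\sigma$, and likewise with the items exchanged. Independent values are a special case.

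\begin{theorem}\label{thm:gap}
Let $n\ge2$ additive bidders have tame densities over $m\ge2$ items. Then $\RD<\RB$ in each of the following cases.
\begin{enumerate}
\item[(a)] The supports have a common interior point, and some bidder has two items with independent or negatively correlated values.
\item[(b)] The supports equal a common compact box, and some bidder's density is continuous and positive on it.
\item[(c)] The supports equal a common compact convex set that has no greatest element.
\end{enumerate}
\end{theorem}

The supports need not approach zero here. Case (c) includes the strips $\{x\in\R^2_+:1-\varepsilon\le x_1+x_2\le1\}$, which thicken the type space in the example of Tang and Wang \cite{TW}.

Cases (a) and (b) follow from one inequality. For a bidder and prices $p_1,p_2$ interior to the ranges of $x_1,x_2$, define
\[
G=\Pr[x_1>p_1,\ x_2>p_2],\qquad r_j=\frac{\Pr[x_j>p_j]}{f^j(p_j)},\qquad
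g_1=\liminf_{\eta\downarrow0}\frac{\Pr[p_1-\eta<x_1<p_1,\ x_2>p_2]}{\eta},
\]
and define $g_2$ symmetrically.

\begin{lemma}\label{lem:discount}
Suppose an additive bidder admits the reserves $\Omega$. For generic $a\in\Omega$, the prices $p=p(a)$ satisfy $p_j>a_j$ for all $j$, $G>0$, and
\begin{equation}\label{eq:mmw}
r_1g_1+r_2g_2\le G .
\end{equation}
\end{lemma}

\begin{proof}
Lemma~\ref{lem:prices}(i) gives $G>0$. First raise the price of item $j$ by $\eta$. From $R_j(p_j+\eta)\le R_j(p_j)$, and $c_j>a_j$ on $\{x_j>p_j\}$, we get
\[
\eta\Pr[x_j>p_j+\eta]\le(p_j-a_j)\Pr[p_j<x_j\le p_j+\eta].
\]
Dividing by $\eta$ and using Lemma~\ref{lem:tame}(i) gives $p_j-a_j\ge r_j>0$.

Next offer a discount $\eta<\min_j(p_j-a_j)$ for buying items $1$ and $2$ together. The new utility function lies in $\U$ and exceeds $u_a$ by
\[
\delta=\big(\eta-(p_1-x_1)^+-(p_2-x_2)^+\big)^+ .
\]
Almost everywhere on $\{\delta>0\}$,
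\[
(x-c)\cdot\nabla\delta-\delta=-\eta+\sum_{j\le2:\ x_j<p_j}(p_j-c_j)\ \ge\ -\eta+\sum_{j\le2:\ x_j<p_j}(p_j-a_j).
\]
The types with both $x_1<p_1$ and $x_2<p_2$ contribute a nonnegative amount. Hence
\begin{align*}
0\ge L(\delta)\ge-\eta G&+(p_1-a_1-\eta)\Pr[p_1-\eta<x_1<p_1,\ x_2>p_2]\\
&+(p_2-a_2-\eta)\Pr[x_1>p_1,\ p_2-\eta<x_2<p_2].
\end{align*}
Divide by $\eta$, let $\eta\downarrow0$, and use $p_j-a_j\ge r_j$.
\end{proof}

\begin{lemma}\label{lem:corner}
Suppose the density is continuous and positive on a compact box with top corner $h$. Then \eqref{eq:mmw} fails for all $(p_1,p_2)<(h_1,h_2)$ close enough to $(h_1,h_2)$.
\end{lemma}

\begin{proof}
The joint density of $(x_1,x_2)$ is continuous, with some value $\gamma>0$ at $(h_1,h_2)$. Put $y_j=h_j-p_j$. As $(y_1,y_2)\to0$,
\[
G\sim\gamma y_1y_2,\qquad g_1\sim\gamma y_2,\qquad g_2\sim\gamma y_1,\qquad r_j\sim y_j .
\]
So $(r_1g_1+r_2g_2)/G\to2$.
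\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
Suppose $\RD=\RB$. By Lemma~\ref{lem:admit}, every bidder admits the reserves $\Omega=\bigcap_i\inter K_i$.

(a) Take the given bidder, number the two items $1$ and $2$, and pick any generic $a\in\Omega$. Negative correlation gives
\[
\Pr[x_2>p_2\mid p_1-\eta<x_1<p_1]\ge\Pr[x_2>p_2\mid x_1>p_1].
\]
With Lemma~\ref{lem:tame}(i), this yields $r_1g_1\ge G$. Likewise $r_2g_2\ge G$. Since $G>0$, this contradicts \eqref{eq:mmw}.

(b) Take the given bidder and let generic $a$ tend to the top corner $h$. Since $a<p(a)<h$, the prices tend to $h$ as well. Lemmas~\ref{lem:discount} and~\ref{lem:corner} then contradict each other.

(c) Take any bidder, and let $z$ maximize $\sum_jz_j$ over $K$. For generic $a\in\inter K$ we have $p(a)\in K$ and $p(a)>a$. So \eqref{eq:profit} gives
\[
\sum_jz_j\ge\sum_jp_j\ge\sum_ja_j+\sum_j\E(c_j-a_j)^+ .
\]
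Letting $a\to z$ shows that $c\le z$ almost everywhere. By Lemma~\ref{lem:prices}(i), every point of $\inter K$ is then at most $z$. So $z$ is the greatest element of $K$, a contradiction.
\end{proof}

\subsection{Bidders with demand constraints}

\begin{theorem}\label{thm:demand}
Let $m\ge2$, and let all bidders have continuous positive densities on $K=\prod_j[0,h_j]$. Suppose that for some bidder $k$ the items can be partitioned into bundles $T_l\in\F_l$, $l\ne k$, some possibly empty. Then $\RD<\RB$. In particular, this holds for arbitrary families $\F_i$ when $n>m$.
\end{theorem}

A unit-demand bidder cannot be offered a bundle discount, so we reach \eqref{eq:mmw} with an entry fee.

\begin{proof}
Suppose $\RD=\RB$. By Lemma~\ref{lem:admit}, bidder $k$ admits the reserves $\inter K$. We drop her index. All reserve vectors below are generic, and statements about types hold almost everywhere. By Lemma~\ref{lem:prices}, $u_a$ is an item pricing under which every bundle in $\F$ is bought with positive probability. So $0<p(a)<h$. By \eqref{eq:reserve}, a type that buys nothing has $c<a$, and a type that buys item $j$ has $c_j>a_j$.

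\emph{Step 1: $p_j$ is a nondecreasing function of $a_j$ alone.} Suppose $a'_j\le a_j$ but $p_j(a')>p_j(a)$. Consider the types with $p_j(a)<x_j<p_j(a')$ and all other values close to zero. They have positive probability. They buy item $j$ under $u_a$ and nothing under $u_{a'}$. So $a_j<c_j<a'_j$, which is impossible.

\emph{Step 2: $p_j\to h_j$ as $a_j\to h_j$.} By Step 1, $p(a)$ has a limit $p^*$ as $a\to h$, with $0<p^*\le h$. Let $u^*$ be the utility function of the item pricing $p^*$. We have
\[
0\le\Pi=\E[(p-c)\cdot\nabla u_a]\le(p-a)\cdot\E\nabla u_a\ \longrightarrow\ (p^*-h)\cdot\E\nabla u^* .
\]
If $p_j^*<h_j$, then $u^*$ sells item $j$ with positive probability and the limit is negative. So $p^*=h$.

\emph{Step 3: lowering one price.} Fix $a$ and $p=p(a)$. Keep $a_j$ and send the other coordinates to the top. This can be done through generic vectors, because $a$ lies on none of the exceptional hyperplanes. In the limit, $(x_j-p_j)^+$ is a maximizer, with $c_j<a_j$ on $\{x_j<p_j\}$ and $c_j>a_j$ on $\{x_j>p_j\}$. The inequality $R_j(p_j-\eta)\le R_j(p_j)$ now gives
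\[
(p_j-a_j-\eta)\Pr[p_j-\eta<x_j\le p_j]\le\eta\Pr[x_j>p_j].
\]
Hence $p_j-a_j\le r_j$.

\emph{Step 4: charging an entry fee.} Keep $a_1$ and $a_2$, and send any other coordinates to the top. We obtain the maximizer $u$ that offers only items $1$ and $2$, at prices $p_1$ and $p_2$. Since $(u-\eta)^+\in\U$, we have $L((u-\eta)^+)\le L(u)$. Therefore
\[
\eta\Pr[u>\eta]\le\E[(p-c)\cdot\nabla u\,;\,0<u\le\eta]\le\E[(p-a)\cdot\nabla u\,;\,0<u\le\eta].
\]
The event $\{0<u\le\eta\}$ consists of three parts. One is the strip $\{p_1<x_1\le p_1+\eta,\ x_2<p_2\}$, where only item $1$ is bought. Another is the symmetric strip for item $2$. The rest has probability $O(\eta^2)$. Dividing by $\eta$, letting $\eta\downarrow0$, and using Step 3 with $g_j\le f^j(p_j)$, we get
\[
\Pr[x_1>p_1]+\Pr[x_2>p_2]-G\le\sum_{j\le2}(p_j-a_j)\big(f^j(p_j)-g_j\big)\le\sum_{j\le2}\big(\Pr[x_j>p_j]-r_jg_j\big).
\]
This is \eqref{eq:mmw}. By Step 2 it holds at prices arbitrarily close to the top corner, contradicting Lemma~\ref{lem:corner}.
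\end{proof}

\section{An example where the two revenues agree}

The equality case of Theorem~\ref{thm:char} does occur. Let any number of additive bidders have types uniform on the triangle with vertices $(1,1)$, $(0,\frac13)$ and $(\frac13,0)$.

For $\tau\ge\frac13$, the probability $\Pr[x_j>\tau]$ is proportional to $(1-\tau)^2$. So the marginal virtual value there is $(3\tau-1)/2$. Take $c_j(x)=\frac12(3x_j-1)^+$ for every bidder. By Myerson's payment identity, separate second-price auctions with reserve $\frac13$ earn $\E\,W(c)$.

Let $V(x)=\frac12\big((1,1)-x\big)$. Then $x-c(x)\le V(x)$ and $\operatorname{div}V=-1$. For every $u\in\U$,
\[
L(u)\le\E[V\cdot\nabla u-u]=\E[\operatorname{div}(uV)]\le0 .
\]
The last step is the divergence theorem: $u\ge0$, and $V$ is tangent to the two sides through $(1,1)$ and points inward on the third side. Hence every $\Pi_i$ is zero, and \eqref{eq:weak} gives $\RS=\RD=\RB$.

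On the unit square, by contrast, the uniform distribution has $\RD<\RB$ for every $n\ge2$. So the box in Theorem~\ref{thm:gap}(b) cannot be replaced by an arbitrary convex set.

\appendix
\section{Appendix}

\subsection{Proof of Lemma~\ref{lem:tame}}

\begin{proof}
Suppose first that $f$ satisfies condition (2) of Definition~\ref{def:tame}, and set $f=0$ off $\inter K$.

(i) Fix $a\in\inter K$ and let $C\ge0$ bound $\kappa_a$. Integrating along rays from $a$ gives
\[
f(a+\lambda(x-a))\le\lambda^Cf(x)\qquad\text{for }\lambda\ge1 .
\]
This holds on almost every ray, and then for all $x$ by continuity of $f$ on $\inter K$. Define $f^j(\tau)$ as the integral of $f$ over the hyperplane $x_j=\tau$. Then
\[
f^j(a_j+\lambda(\tau-a_j))\le\lambda^{C+m-1}f^j(\tau).
\]
On the interior of the range of $x_j$, the function $f^j$ is positive, and it is finite almost everywhere. Given a compact subinterval, apply the inequality once with $a_j$ to its left and once with $a_j$ to its right. It follows that $\log f^j$ is finite and Lipschitz on the subinterval.

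(ii) Use polar coordinates $x=a+r\omega$. On a fixed ray, regard $\delta$ and $f$ as functions of $r$, and put $w=r^{m+1}f$. On almost every ray, $w'\le\kappa_aw/r$ almost everywhere. If $a+T\omega\in\inter K$, integration by parts gives
\[
\int_0^T(\delta-r\delta')\,r^{m-1}f\,dr=-\int_0^T\Big(\frac\delta r\Big)'w\,dr
=-\frac{\delta(T)w(T)}{T}+\int_0^T\frac\delta r\,w'\,dr
\le\int_0^T\kappa_a\,\delta\,r^{m-1}f\,dr .
\]
Let $T$ increase to the end of the ray in $K$, and integrate over $\omega$. The integrals converge because $x$ has finite mean. We obtain
\begin{equation}\label{eq:parts}
\E[\delta-(x-a)\cdot\nabla\delta]\le\E[\kappa_a\,\delta].
\end{equation}
Choose a nonempty bounded $B\subseteq K$ outside which $\kappa_a$ vanishes, and $\eta>0$ with $C\eta\le\varepsilon$.

Now suppose $f$ satisfies condition (1). For $\theta\in(0,1)$, choose a positive Lipschitz function $\tilde f$ on $K$ with $|\tilde f-f|\le\theta f$. It satisfies condition (2), with some bound $C_\theta$ on $\kappa_a$, and the arguments above did not require total mass one. The marginals of $\tilde f$ are continuous and lie between $(1-\theta)f^j$ and $(1+\theta)f^j$. Letting $\theta\to0$ proves (i).

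For (ii), take $B=K$ and let $d$ be its $\ell_1$ diameter. The integrand is at most $\eta+d$ in absolute value, and it vanishes almost everywhere on $\{\delta=0\}$. Applying \eqref{eq:parts} to $\tilde f$ gives
\[
\E[\delta-(x-a)\cdot\nabla\delta]\le\big(2C_\theta\eta+\theta(\eta+d)\big)\Pr[\delta>0].
\]
Choose $\theta$ small, and then $\eta$ small.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:dual}}

We use two classical results. The first is Fan's minimax theorem \cite{Fan}: if $A$ is compact and convex, $C$ is convex, and $\Phi:A\times C\to\R$ is continuous and concave in its first argument and convex in its second, then $\max_A\inf_C\Phi=\inf_C\max_A\Phi$. The second is Koml\'os's theorem \cite{Komlos}: a bounded sequence in $L^1$ of a finite measure has a subsequence whose Ces\`aro means converge almost everywhere to an integrable function.

\begin{proof}
Let $D^*=\inf_cD(c)$. By \eqref{eq:weak}, $\RB\le D^*$.

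\emph{The infimum equals $\RB$.} Let $A=\prod_i\{u_i\in\U_i:\E u_i\le\E\|x_i\|_1\}$. This set is convex and is compact under locally uniform convergence. For every $c$, it contains all profiles of maximizers. Define
\[
\Phi(u,c)=\sum_i\E[x_i\cdot\nabla u_i-u_i]+\E\Big[W(c)-\sum_ic_i\cdot\nabla u_i\Big].
\]
Then $D(c)=\max_{u\in A}\Phi(u,c)$. By Fan's theorem, some $u\in A$ satisfies $\Phi(u,c)\ge D^*$ for all $c$. Taking $c=0$ gives $\sum_i\E[x_i\cdot\nabla u_i-u_i]\ge D^*$. The second term of $\Phi(u,c)$ is positively homogeneous in $c$ and bounded below, so it is nonnegative:
\begin{equation}\label{eq:border}
\sum_i\E[c_i\cdot\nabla u_i]\le\E\,W(c).
\end{equation}
This is the weighted form of Border's condition \cite{Border,TW}. It extends to signed $c$, since $\nabla u_i\ge0$ and $W(c^+)=W(c)$.

The interim allocations of all allocation rules form a convex, weakly compact subset of $\prod_iL^2(f_i;\R^m)$. Its support function is $\E\,W(c)$. By \eqref{eq:border} and the separation theorem, some allocation rule gives each bidder $i$ the interim allocation $\nabla u_i(x_i)$ outside a Borel null set of exceptional types.

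At each exceptional type choose a subgradient of $u_i$ in $P_i$. One exists as a limit of gradients, and the lexicographically least one is a measurable choice. If exactly one bidder is exceptional, give her this vector and give the others nothing. If several are exceptional, allocate nothing. The interim allocation $Q_i(x_i)$ is now a subgradient of $u_i$ at every type. With payments $x_i\cdot Q_i(x_i)-u_i(x_i)$, the auction is BIC and interim IR and earns at least $D^*$. Hence $\RB=D^*$.

\emph{The infimum is attained.} Take a sequence $c^\nu$ with $D(c^\nu)\to D^*$. It is bounded in $L^1$, since $D(c)\ge\E c_{ij}$ for all $i,j$. By Koml\'os's theorem and convexity of $D$, we may assume that $c^\nu\to c$ almost everywhere, with $c$ integrable and nonnegative.

Choose $u\in A$ with $\Phi(u,c)=D(c)$, and put $w_i^\nu=c_i^\nu\cdot\nabla u_i\ge0$. Serving one bidder alone is feasible, so $W(c^\nu)\ge\max_iw_i^\nu$. Therefore
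\[
W(c^\nu)-\sum_iw_i^\nu\ \ge\ -\sum_{i<l}\min\{w_i^\nu,w_l^\nu\}.
\]
The bidders are independent, so $\E[\min\{w_i^\nu,w_l^\nu\}^2]\le\E w_i^\nu\,\E w_l^\nu$, which is bounded in $\nu$. The right side above is thus uniformly integrable, and Fatou's lemma applies to the left side. We conclude that
\[
D(c)=\Phi(u,c)\le\liminf_\nu\Phi(u,c^\nu)\le\lim_\nu D(c^\nu)=D^* .\qedhere
\]
\end{proof}

\end{document}
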